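\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rk}{Remark}
\newtheorem{rks}[rk]{Remarks}

\newcommand{\C}{\mathbf{C}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sym}{{\operatorname{sym}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
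\newcommand{\GL}{\operatorname{GL}}
\numberwithin{equation}{section}

\begin{document}
\title[Zeta functions of Schur-finite objects]{A functional equation for the zeta function of a Schur-finite object}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Fix a field $K$ of characteristic $0$. Tensor categories in this paper are essentially small, pseudo-abelian, $K$-linear and symmetric, and $K_0$ is the Grothendieck ring with respect to direct sums. An object $M$ of a tensor category $\sM$ has a zeta function
\[Z(M,T)=\sum_{k\ge 0}[S^kM]\,T^k\in K_0(\sM)[[T]].\]

Suppose that $\sM$ is rigid and that $\End(\1)=K$. When $M$ is finite-dimensional in the sense of Kimura and O'Sullivan, this series is rational, by Andr\'e \cite[13.3]{andre} and Heinloth \cite{heinloth}. Extending formulas of Kapranov for curves \cite{kapranov} and of Heinloth for abelian varieties, Kahn proved in this case that
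\begin{equation}\label{FE}\tag{$*$}
Z(M^*,T^{-1})=\delta\,(-T)^{\chi(M)}Z(M,T),
\end{equation}
where $\delta$ is, up to sign, the class of an invertible object $\det(M)$ (\cite[Th.~1]{kahn}, see also \cite{kahn2}). For the motive of a variety modulo homological equivalence, his hypothesis is the sign conjecture, which is open.

Our purpose is to replace finite-dimensionality by \emph{Schur-finiteness}, the vanishing of some Schur functor on $M$. Every homological motive has this property. For a Schur-finite object, Kimura, Kimura and Takahashi \cite{kkt} showed that $Z(M,T)$ is determinantally rational, and Mazza and Weibel \cite[\S 4]{mw} split it into linear factors over a larger ring when $K_0(\sM)$ is reduced. These results concern one series at a time. As far as we know, no relation between $Z(M,T)$ and $Z(M^*,T^{-1})$ was available in this generality.

Theorem \ref{t1} gives such a relation for every Schur-finite object, in two forms. The first is \eqref{FE} with explicit denominators cleared. It is an exact identity in $K_0(\sM)$, and it contains Kahn's theorem. The second is \eqref{FE} itself, over a ring to which $K_0(\sM)$ maps with nilpotent kernel. When Hom spaces are finite-dimensional, Schur-finiteness is necessary for the second form (Remark \ref{r2} b)). As a consequence, the zeta function of every smooth projective variety over every field has a functional equation modulo homological equivalence, with no conjecture assumed (Theorem \ref{t3}). In particular, any field-valued motivic measure $\mu$ which factors through homological motives satisfies Weil's equation
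\[Z_\mu\big(X,\mu(\L)^{-d}T^{-1}\big)=\pm\,\mu(\L)^{d\chi(X)/2}\,T^{\chi(X)}Z_\mu(X,T),\qquad d=\dim X.\]

Theorem \ref{t2} explains this cohomologically. If all objects of $\sM$ are Schur-finite and Hom spaces are finite-dimensional, then \emph{every} homomorphism from $K_0(\sM)$ to a field of characteristic $0$ is the supertrace of a ``Frobenius'' automorphism of a tensor functor to super vector spaces. The constant $\delta$ is then the Berezinian of Frobenius.

One would like \eqref{FE} to hold in $K_0(\sM)$ itself as soon as both sides are rational functions. This is true for Schur-finite objects when $K_0(\sM)$ is reduced (Corollary \ref{c1}). Theorem \ref{t4} shows that it is false in general, so the nilpotent kernel in Theorem \ref{t1} cannot be removed.

The polynomials of Theorem \ref{t1} are modelled on the work of Khudaverdian and Voronov \cite{kv}, who express the Berezinian of a supermatrix as a ratio of two Hankel determinants. The main point here is that identities between supercharacters remain true in the Grothendieck ring for direct sums (Proposition \ref{p1}), although the representations of $\GL(m|n)$ involved are not semi-simple.

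\section{The determinant}

In Sections 1 to 3, $\sM$ is a rigid tensor category with $\End(\1)=K$, and $\chi(M)=\tr(1_M)$. A tensor category is \emph{Hom-finite} if its Hom spaces are finite-dimensional. It then has the Krull--Schmidt property, so its $K_0$ is free on the indecomposable objects.

We write $S_\lambda$ for the Schur functor of a partition $\lambda$, with $S_{(k)}=S^k$, and use the following standard facts (\cite[\S 1]{deligne}, \cite[I.3]{macdonald}). If $S_\lambda M=0$, then $S_\nu M=0$ for all $\nu\supset\lambda$. The Jacobi--Trudi formula $[S_\lambda M]=\det([S^{\lambda_i-i+j}M])$ holds in $K_0(\sM)$. The number $\chi(S_\lambda M)$ is a nonzero rational multiple of $\prod_{(i,j)\in\lambda}(\chi(M)+j-i)$. Finally, a dualisable object $N$ is a retract of $N\otimes N^*\otimes N$, so $N^{\otimes k}=0$ implies $N=0$.

\begin{defn} Let $m,n\ge0$. An object $M$ is \emph{of type $(m|n)$} if $\chi(M)=m-n$ and $S_\lambda M=0$ for the rectangle $\lambda$ with $m+1$ rows and $n+1$ columns.
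\end{defn}

If $S_\lambda M=0$, then $\chi(M)$ is an integer, and enlarging $\lambda$ shows that $M$ is of some type. Type $(m|n)$ implies type $(m+1|n+1)$; what follows is valid for any choice of type. The positive and negative objects of \cite{kahn} are those of type $(m|0)$ and $(0|n)$ respectively.

\begin{defn} For $M$ of type $(m|n)$, $0\le i\le m$ and $0\le j\le n$, put
\[A_i(M)=S_{((n+1)^i,\,n^{m-i})}M,\qquad B_j(M)=S_{(n^m,\,j)}M,\]
and $D(M)=A_0(M)=B_0(M)=S_{(n^m)}M$.
\end{defn}

\begin{rk}\label{r1} If $n=0$, then $A_i(M)=\Lambda^iM$ and $D(M)=\1$. If $m=0$, then $B_j(M)=S^jM$ and $D(M)=\1$. In both cases Kahn's determinant is $A_m(M)\otimes B_n(M)^{-1}$. In general these two objects need not be invertible, and the role of the determinant is played by the formal quotient $[A_m(M)]/[B_n(M)]$.
\end{rk}

Let $V=\Q^{m|n}$ be the standard representation of the supergroup $\GL(m|n)$ over $\Q$. Let $\sT_{m|n}$ be the category of direct summands of finite sums of representations $V^{\otimes r}\otimes V^{*\otimes s}$, with even morphisms. It is a Hom-finite rigid tensor category over $\Q$. Extension of scalars maps it to the category $\sR$ of finite-dimensional complex representations whose parity is given by the action of $\operatorname{diag}(1_m,-1_n)$. We need three known results.

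\begin{enumerate}
\item[(i)] (Sergeev \cite{sergeev}, Berele--Regev \cite{br}.) We have $\Hom(V^{\otimes r},V^{\otimes s})=0$ for $r\ne s$. The map $\Q[\mathfrak S_r]\to\End(V^{\otimes r})$ is surjective, and its kernel is the sum of the simple factors indexed by the partitions containing $((n+1)^{m+1})$. The representation $D(V)_\C$ is simple, of highest weight $(n,\dots,n|0,\dots,0)$.
\item[(ii)] (Kac \cite{kac}.) The simple object $L(\lambda)\in\sR$ of highest weight $\lambda=(a_1,\dots,a_m|b_1,\dots,b_n)$ is projective if $\lambda$ is typical, that is, if $a_i+b_j+m+1-i-j\ne0$ for all $i,j$.
\item[(iii)] (Zou \cite{zou}, see also \cite[\S 4]{brundan}.) The projective cover of $L(\lambda)$ has a finite filtration by Kac modules. The Kac module of highest weight $\lambda$ occurs once, and the others have highest weights $>\lambda$.
\end{enumerate}

\begin{lemma}[compare \cite{cw}, \cite{heidersdorf}]\label{l1}
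a) If $M\in\sM$ is of type $(m|n)$, there is a $\Q$-linear tensor functor $\Psi_M:\sT_{m|n}\to\sM$ sending $V$ to $M$.\\
b) Let $mn>0$. The functor $\Psi:\sT_{m|n}\to\sT_{m-1|n-1}$ attached to $\Q^{m-1|n-1}$ is full. Any object which it kills is a direct summand of some $D(V)\otimes Y$.
\end{lemma}

\begin{proof} a) Let $\sD$ be the free rigid tensor category over $\Q$ on an object $X_0$ of Euler characteristic $m-n$ \cite[\S 10]{deligneSt}. In it, $\Hom(X_0^{\otimes r},X_0^{\otimes s})$ is $\Q[\mathfrak S_r]$ if $r=s$ and $0$ otherwise. There are tensor functors $\sD\to\sT_{m|n}$ and $\sD\to\sM$ sending $X_0$ to $V$ and to $M$. The isomorphisms
\begin{equation}\label{bend}
\Hom(X^{\otimes r}\otimes X^{*\otimes s},X^{\otimes r'}\otimes X^{*\otimes s'})\simeq\Hom(X^{\otimes (r+s')},X^{\otimes (r'+s)})
\end{equation}
commute with tensor functors and preserve tensor ideals. By (i), the first functor is therefore full, and the second one vanishes on its kernel. This defines $\Psi_M$ on the objects $V^{\otimes r}\otimes V^{*\otimes s}$, and it extends to sums and summands.

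b) Fullness follows from (i) and \eqref{bend}. The morphisms which factor through some $D(V)\otimes Y$ form a tensor ideal. By (i), the kernel of $\Psi$ on $\End(V^{\otimes r})$ is spanned by morphisms factoring through objects $S_\lambda V$ with $\lambda\supset(n^m)$, and these are summands of $D(V)\otimes V^{\otimes(r-mn)}$. By \eqref{bend}, the whole kernel of $\Psi$ lies in this ideal. Apply this to an identity morphism.
\end{proof}

\begin{lemma}\label{l2} Let $X,X'\in\sT_{m|n}$ be direct summands of objects of the form $D(V)\otimes Y$. If they have the same supercharacter, they are isomorphic.
\end{lemma}

\begin{proof} Since $n+m+1-i-j\ge1$, the object $D(V)_\C$ is projective by (i) and (ii). Hence $X_\C$ and $X'_\C$ are projective. In $\sR$, the supercharacter determines the character. The characters of the Kac modules are the irreducible characters of $\GL_m\times\GL_n$ multiplied by one fixed nonzero Laurent polynomial, so they are linearly independent. By the triangularity in (iii), the same is true for the indecomposable projectives. Thus $X_\C\simeq X'_\C$, and $X\simeq X'$ by the Noether--Deuring theorem.
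\end{proof}

Let $U=\Z[h_k,h_k^*:k\ge1]$ be a polynomial ring, and let $s_\lambda\in U$ be the Jacobi--Trudi determinant in the $h_k$. An object $M$ defines a homomorphism
\[u_M:U\to K_0(\sM),\qquad h_k\mapsto[S^kM],\quad h_k^*\mapsto[S^kM^*].\]
Let $\Omega=\Omega_{m|n}=\Z[x_1^{\pm1},\dots,x_m^{\pm1},y_1^{\pm1},\dots,y_n^{\pm1}]$, and let $f\mapsto f^*$ be the involution which inverts the variables. Define $\ch=\ch_{m|n}:U\to\Omega$ by
\[1+\sum_{k\ge1}\ch(h_k)T^k=\frac{\prod_j(1-y_jT)}{\prod_i(1-x_iT)},\qquad \ch(h_k^*)=\ch(h_k)^*.\]
Then $\ch(f)$ is the supercharacter of $u_V(f)$.

\begin{prop}\label{p1} Let $M$ be of type $(m|n)$ and $f\in U$. If $\ch_{m|n}(f)=0$, then $u_M(f)=0$.
\end{prop}

For polynomials in the $h_k$ alone, this is \cite[Prop.~4.2]{mw}.

\begin{proof} By Lemma \ref{l1} a), we may take $M=V\in\sT_{m|n}$. Write $u_V(f)=[X]-[X']$, where $X$ and $X'$ have no indecomposable summand in common. They have the same supercharacter. If $mn=0$, then $D(V)=\1$ and Lemma \ref{l2} applies.

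Otherwise we use induction on $\min(m,n)$. Setting $x_m=y_n=1$ gives $\ch_{m-1|n-1}(f)=0$, hence $\Psi(X)\simeq\Psi(X')$. Since $\Psi$ is full and indecomposable objects have local endomorphism rings, $\Psi$ sends an indecomposable object to an indecomposable object or to $0$. Moreover, two indecomposable objects with isomorphic nonzero images are isomorphic: if we lift an isomorphism and its inverse, the two composites are not nilpotent, hence are invertible. By Krull--Schmidt we get $\Psi(X)=\Psi(X')=0$. Lemmas \ref{l1} b) and \ref{l2} now give $X\simeq X'$.
\end{proof}

Put $\Delta=\prod_{i,j}(x_i-y_j)$. Let $\alpha$ and $\beta$ be partitions with at most $m$ and $n$ parts respectively, and let $\beta'$ be the transpose of $\beta$. For $\lambda=(n+\alpha_1,\dots,n+\alpha_m,\beta'_1,\beta'_2,\dots)$, the factorisation formula of Berele and Regev (\cite{br}, \cite[I.3, Ex.~23]{macdonald}) reads
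\begin{equation}\label{BR}
\ch(s_\lambda)=(-1)^{|\beta|}\,\Delta\, s_\alpha(x)\,s_\beta(y).
\end{equation}
In particular, $A_i(V)$ and $B_j(V)$ have supercharacters $\Delta e_i(x)$ and $(-1)^j\Delta e_j(y)$, where the $e_i$ are the elementary symmetric polynomials. This yields the following extension of \cite[Lemma 3]{kahn}.

\begin{lemma}\label{l3} For $M$ of type $(m|n)$, there are isomorphisms
\begin{align*}
A_m(M)\otimes A_i(M^*)&\simeq D(M^*)\otimes A_{m-i}(M)&&(0\le i\le m),\\
B_n(M)\otimes B_j(M^*)&\simeq D(M^*)\otimes B_{n-j}(M)&&(0\le j\le n).
\end{align*}
\end{lemma}

\begin{proof} For $M=V$, the two sides have the same supercharacter, because $e_m(x)e_i(x)^*=e_{m-i}(x)$ and similarly for $y$. They are isomorphic by Proposition \ref{p1} and Krull--Schmidt. Now apply $\Psi_M$.
\end{proof}

\section{The functional equation}

For a commutative ring $R$, let $R(T)$ be the localisation of $R[T^{\pm1}]$ at the Laurent polynomials whose lowest and highest coefficients are units. It embeds in $R((T))$, and a series lying in it is called \emph{rational over $R$}. The substitution $T\mapsto T^{-1}$ acts on $R(T)$; this is how \eqref{FE} is understood. Given a ring homomorphism $\mu:K_0(\sM)\to R$, we write $Z_\mu(M,T)$ for the image of $Z(M,T)$.

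\begin{thm}\label{t1} Let $M$ be a Schur-finite object, of type $(m|n)$.\\
a) Put $P(T)=\sum_{j=0}^n[B_j(M)]T^j$ and $Q(T)=\sum_{i=0}^m[A_i(M)](-T)^i$. Then
\begin{align}
Q(T)\,Z(M,T)&=P(T),\label{e1}\\
[B_n(M)]\,Q(T)\,Z(M^*,T^{-1})&=(-1)^m[A_m(M)]\,T^{\chi(M)}P(T),\label{e2}
\end{align}
in $K_0(\sM)[[T]]$ and $K_0(\sM)((T^{-1}))$ respectively.\\
b) Let $\mu:K_0(\sM)\to R$ be a homomorphism of commutative rings, for instance the identity, and let $r=\min(m,n)$. There exist a ring homomorphism $R\to R'$ whose kernel $I$ satisfies $I^{2^{r+1}-1}=0$, and units $\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_n$ of $R'$, such that over $R'$
\[Z_\mu(M,T)=\frac{\prod(1-\beta_jT)}{\prod(1-\alpha_iT)},\qquad Z_\mu(M^*,T)=\frac{\prod(1-\beta_j^{-1}T)}{\prod(1-\alpha_i^{-1}T)}.\]
Consequently, with $\delta=\prod\alpha_i/\prod\beta_j$, we have in $R'(T)$
\begin{equation}\label{e3}
Z_\mu(M^*,T^{-1})=\delta\,(-T)^{\chi(M)}Z_\mu(M,T).
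\end{equation}
Moreover $\delta\cdot\mu[B_n(M)]=(-1)^n\mu[A_m(M)]$ in $R'$.
\end{thm}

\begin{proof} a) Each coefficient of \eqref{e1} and \eqref{e2} is an identity between values of $u_M$. By Proposition \ref{p1}, it is enough to check it after applying $\ch$ instead. By \eqref{BR}, $P$ and $Q$ become $\Delta\prod(1-y_jT)$ and $\Delta\prod(1-x_iT)$, which gives \eqref{e1}. In $\Omega((T^{-1}))$ we have
\[\prod_i(1-x_iT)\cdot\frac{\prod_j(1-y_j^{-1}T^{-1})}{\prod_i(1-x_i^{-1}T^{-1})}=\frac{e_m(x)}{e_n(y)}\,(-T)^{m-n}\prod_j(1-y_jT).\]
Multiplication by $(-1)^n\Delta^2e_n(y)$ gives \eqref{e2}.

b) Let $\Gamma=\ch(U)$. It is contained in the ring $\Omega^\sym$ of invariants of $\mathfrak S_m\times\mathfrak S_n$. By Proposition \ref{p1}, $\mu\circ u_M$ makes $R$ a $\Gamma$-algebra. Take $R'=R\otimes_\Gamma\Omega$, $\alpha_i=1\otimes x_i$ and $\beta_j=1\otimes y_j$. All the formulas then hold, and it remains to bound the kernel $I$. We do so for an arbitrary $\Gamma$-algebra $R$.

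By \eqref{BR}, $\Gamma$ contains $\Delta f$ for every polynomial $f\in\Omega^\sym$. As $\Gamma$ is stable under $*$, it also contains $\Delta^*(e_m(x)e_n(y))^{-k}$ for all $k\ge0$. Since $\Delta^*/\Delta$ is a unit of $\Omega^\sym$, taking products gives $\Delta^2\Omega^\sym\subset\Gamma$. The $\Omega^\sym$-module $\Omega$ has a basis containing $1$, so there is an $\Omega^\sym$-linear map $\rho:\Omega\to\Omega^\sym$ with $\rho(1)=1$. For $c\in\Delta^2\Omega^\sym$, the map $c\rho:\Omega\to\Gamma$ is $\Gamma$-linear and sends $1$ to $c$. Hence multiplication by $c$ on $R$ factors through $R'$, and
\begin{equation}\label{cond}
(\Delta^2\Omega^\sym)\,I=0.
\end{equation}
If $r=0$, then $\Delta=1$ and $I=0$.

Let $r>0$. As in \cite[\S 7]{sv}, we lower $m$ and $n$ together. Setting $x_m=y_n=1$ defines a homomorphism from $\Omega$ to $\bar\Omega=\Omega_{m-1|n-1}$, which maps $\Gamma$ onto $\bar\Gamma=\ch_{m-1|n-1}(U)$. Let $J$ be the kernel of $\Gamma\to\bar\Gamma$. The value of an element of $\Gamma$ at $x_m=y_n=t$ does not depend on $t$. So an element of $J$ is divisible by $x_m-y_n$, and by symmetry it lies in $\Delta\Omega^\sym$. By \eqref{cond}, $J^2I=0$. Now $R/JR$ is a $\bar\Gamma$-algebra, and $R\to(R/JR)\otimes_{\bar\Gamma}\bar\Omega$ factors through $R'$. By induction on $r$ we get $I^{2^r-1}\subset JR$. Therefore $I^{2^{r+1}-1}\subset J^2I=0$.
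\end{proof}

\begin{cor}\label{c1} Let $M$ be Schur-finite and let $\mu:K_0(\sM)\to R$ be a homomorphism to a reduced ring.\\
a) If $R$ is a field, then $Z_\mu(M,T)$ and $Z_\mu(M^*,T)$ are rational over $R$.\\
b) Whenever these two series are rational over $R$, \eqref{e3} holds in $R(T)$ for a unique unit $\delta=\delta_\mu(M)$ of $R$.
\end{cor}

\begin{proof} Here $R\subset R'$. In a), $R'$ is a nonzero finitely generated $R$-algebra, so it maps to an algebraic closure of $R$. The two series are rational over that field, hence over $R$. In b), \eqref{e3} shows that the expansion of $Z_\mu(M^*,T^{-1})$ in $R((T))$ starts with $\delta(-T)^{\chi(M)}$, so $\delta\in R$. Exchanging $M$ and $M^*$ gives $\delta^{-1}\in R$.
\end{proof}

\begin{rks}\label{r2} a) By Remark \ref{r1}, Theorem \ref{t1} a) for $mn=0$ is Kahn's equation for positive and negative objects. His theorem is the product of these two cases.\\
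b) If $\sM$ is Hom-finite, Theorem \ref{t1} b) holds for no other objects. Indeed, suppose that $Z(M,T)$ is rational over a ring $R'$, and that the kernel of $K_0(\sM)\to R'$ consists of nilpotent elements. Write $QZ=P$ with $Q(0)=1$, $\deg Q\le m$ and $\deg P\le n$. Over $R'$, the last column of the Jacobi--Trudi matrix of $\lambda=((n+1)^{m+1})$ is a combination of the others. So $[S_\lambda M]$ is nilpotent. By Krull--Schmidt a tensor power of $S_\lambda M$ vanishes, and hence $S_\lambda M=0$.\\
c) An extension of scalars is needed in general (compare \cite{kkt}). Suppose that $Z(V,T)$ were rational over $K_0(\sT_{1|1})$. Taking supercharacters, a denominator $Q$ with $Q(0)=1$ would satisfy $Q(x^{-1})=0$. This is impossible, because supercharacters of $\GL(1|1)$ become integers when $y=x$.\\
d) If $\sM$ is Hom-finite and semi-simple, then $K_0(\sM)$ is reduced, so $I=0$ when $\mu$ is the identity. Indeed, the form $\dim\Hom(-,-)$ is positive definite, and multiplication by $z$ is a normal operator for it, with adjoint multiplication by $z^*$.
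\end{rks}

\section{A trace formula}

We now show that the inverse roots $\alpha_i,\beta_j$ are the eigenvalues of an operator which is functorial in $M$. The next lemma is Deligne's \cite[\S 2]{deligne}, with the abelian hypothesis removed; see \cite{os} and \cite{kahn3} for closely related results. We recall the argument.

\begin{lemma}\label{l4} Let $\sC$ be a nonzero rigid tensor category over $\Q$, with $\End(\1)$ arbitrary, whose objects are all Schur-finite. Then there is a tensor functor from $\sC$ to finite-dimensional super vector spaces over some field.
\end{lemma}

\begin{proof} Let $\sA$ be the category of additive functors from $\sC^{\mathrm{op}}$ to super $\Q$-vector spaces, with the convolution product. It contains $\sC$ and an odd line $\bar\1$. The tensor product and $\Hom(\1,-)$ commute with colimits. In particular, a filtered colimit of nonzero algebras in $\sA$ is nonzero.

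Let $R$ be a nonzero commutative algebra in $\sA$, and let $N$ be a dualisable $R$-module with $S^kN\ne0$ for all $k$; tensor operations are taken over $R$. Let $c:R\to N\otimes N^*$ be the coevaluation and put $R'=(S(N)\otimes S(N^*))/(c-1)$. The unit of $R'$ lies in the direct summand $\varinjlim_kS^kN\otimes S^kN^*$, where the transition maps are multiplication by $c$. Each $c^k$ is nonzero, being the coevaluation of $S^kN$. So $R'\ne0$, and by construction $R'$ is a direct summand of $R'\otimes_RN$. Applying this to $N\otimes\bar\1$, we can likewise split off an odd line if all $\Lambda^kN$ are nonzero.

Let $X\in\sC$ with $S_\lambda X=0$, and apply these two operations repeatedly, starting from $R\otimes X$. Fewer than $|\lambda|$ lines can be split off, because $S_\lambda$ kills no super vector space of total dimension $|\lambda|$. So we reach a nonzero $R$-algebra over which $X$ is the sum of a free supermodule and a module $N$ with $S^kN=\Lambda^kN=0$ for some $k$. Then $N^{\otimes k^2}=0$, so $N=0$.

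By transfinite induction, there is a nonzero commutative algebra $R$ such that $R\otimes X$ is a free supermodule of finite rank for every $X\in\sC$. Then $X\mapsto(R\otimes X)(\1)$ is a tensor functor to free supermodules over the nonzero supercommutative ring $R(\1)$. Reduce it modulo a maximal ideal.
\end{proof}

\begin{thm}\label{t2} Assume that $\sM$ is Hom-finite and that all its objects are Schur-finite. Let $F$ be a field containing $K$ and $\mu:K_0(\sM)\to F$ a ring homomorphism. There exist an extension $F'/F$, a $K$-linear tensor functor $\omega=\omega^+\oplus\omega^-$ from $\sM$ to finite-dimensional super $F'$-vector spaces, and a tensor automorphism $\Phi$ of $\omega$, such that
\[\mu[N]=\str(\Phi\mid\omega N)\quad\text{for all }N\in\sM.\]
Hence, for all $M\in\sM$,
\[Z_\mu(M,T)=\frac{\det(1-T\Phi\mid\omega^-M)}{\det(1-T\Phi\mid\omega^+M)},\qquad\delta_\mu(M)=\frac{\det(\Phi\mid\omega^+M)}{\det(\Phi\mid\omega^-M)}.\]
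\end{thm}

Any field of characteristic $0$ can be enlarged so as to contain $K$. The functor $\omega$ need not be faithful.

\begin{proof} 1. We first adjoin a tensor automorphism to $\sM$, by the construction known as the horizontal trace \cite{bhlz}. Let $\sL$ have the same objects as $\sM$. Define $\sL(X,Y)$ as the quotient of $\bigoplus_W\sM(W\otimes X,W\otimes Y)$ by the relations
\[(u\otimes1_Y)\circ g=g\circ(u\otimes1_X)\qquad(u:W\to W',\ g:W'\otimes X\to W\otimes Y).\]
To compose two morphisms, or to take their tensor product, tensor the two auxiliary objects and let each morphism act on its own auxiliary factor. This makes $\sL$ a rigid symmetric monoidal category, and the choice $W=\1$ gives a tensor functor $\iota:\sM\to\sL$. The ring $\Theta=\sL(\1,\1)$ is $\bigoplus_W\End(W)$ modulo the relations $uv=vu$, with product $\otimes$. Write $\langle u\rangle\in\Theta$ for the class of $u$.

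Let $\varphi_X\in\sL(X,X)$ be the class of the symmetry of $X\otimes X$, with $W=X$. Taking for $g$ the symmetry $Y\otimes X\to X\otimes Y$ shows that $\varphi$ is natural with respect to every $u:X\to Y$ in $\sM$. Also $\varphi_{X\otimes Y}=\varphi_X\otimes\varphi_Y$ and $\varphi_\1=1$. Thus $\varphi$ is a tensor endomorphism of $\iota$, and it is invertible by rigidity. The partial trace of the symmetry is the identity, so $\tr(\varphi_X)=\langle1_X\rangle$.

2. For an indecomposable object $I$, let $V_I(X)$ be the quotient of $\sM(I,X)$ by the subspace of morphisms which have no retraction. This is a $K$-linear functor of $X$. Its dimension is the multiplicity of $I$ in $X$, multiplied by $d_I=\dim V_I(I)$. For $u\in\End(X)$, put
\[\tau(u)=\sum_I\mu[I]\,d_I^{-1}\tr V_I(u)\in F.\]
This defines a $K$-linear map $\tau:\Theta\to F$ with $\tau(1_X)=\mu[X]$. We claim that
\begin{equation}\label{tau}
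\tau(1_N\otimes u)=\mu[N]\,\tau(u).
\end{equation}
By primary decomposition, we may assume that $u$ is killed by a power of an irreducible polynomial $\pi\in K[t]$. Let $a\in K$ be the mean of the roots of $\pi$. The characteristic polynomial of $V_I(u)$ is a power of $\pi$, so $\tr V_I(u)=a\dim V_I(X)$ and $\tau(u)=a\,\mu[X]$. The same argument gives $\tau(1_N\otimes u)=a\,\mu[N\otimes X]$, which proves \eqref{tau}.

3. Let $\Theta'$ be the quotient of $\Theta\otimes_KF$ by the ideal generated by all $\langle1_N\rangle-\mu[N]$. By \eqref{tau}, the $F$-linear extension of $\tau$ vanishes on this ideal. Since $\tau(1)=1$, we have $\Theta'\ne0$. Lemma \ref{l4} applies to the pseudo-abelian hull of $\sL\otimes_\Theta\Theta'$ and gives a tensor functor to super vector spaces over a field $F'$. The induced map $\Theta'\to F'$ makes $F'$ an extension of $F$. Let $\omega$ be the composite of this functor with $\iota$, and let $\Phi$ be the image of $\varphi$. Then $\str(\Phi\mid\omega N)$ is the image of $\langle1_N\rangle$, which is $\mu[N]$. The last two formulas follow by taking $N=S^kM$ and $N=S^kM^*$.
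\end{proof}

\begin{rk} In Theorem \ref{t2} the ring $K_0(\sM)$ is torsion-free, so its minimal primes have residue characteristic $0$. Its nilradical therefore consists exactly of the classes killed by all such supertraces.
\end{rk}

\section{The case of motives}

Let $k$ be any field. Let $\sM_\sim(k)$ be the category of pure motives over $k$ with coefficients in $K$, modulo an adequate equivalence relation $\sim$, and let $\L$ be the Lefschetz motive. Let $H$ be any Weil cohomology whose coefficient field contains $K$. It defines a faithful tensor functor from $\sM_H(k)$ to super vector spaces. So every $M\in\sM_H(k)$ is of type $(b^+|b^-)$, where $b^+$ and $b^-$ are the sums of its even and odd Betti numbers, and Theorem \ref{t1} applies to it. This removes the sign conjecture from the functional equation of \cite[Th.~2 b)]{kahn}, in the following form.

\begin{thm}\label{t3} Let $X$ be a smooth projective $k$-variety of pure dimension $d$ and Euler characteristic $\chi$. Let $\sim$ be $H$-equivalence, or any adequate relation for which $h(X)$ is Schur-finite.\\
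a) The identities \eqref{e1} and \eqref{e2} hold in $K_0(\sM_\sim(k))$ for $M=h(X)$, with $Z(M^*,T^{-1})=Z(h(X),[\L]^{-d}T^{-1})$.\\
b) There is a homomorphism $K_0(\sM_\sim(k))\to R'$ with nilpotent kernel such that $Z(h(X),T)$ is rational over $R'$ and
\[Z(h(X),[\L]^{-d}T^{-1})=\delta\,(-T)^\chi Z(h(X),T),\qquad\delta^2=[\L]^{d\chi}.\]
c) For every homomorphism $\mu$ from $K_0(\sM_\sim(k))$ to a field, of any characteristic, $Z_\mu(h(X),T)$ is rational and
\[Z_\mu(h(X),q^{-d}T^{-1})=\pm\,q^{d\chi/2}\,T^\chi Z_\mu(h(X),T),\qquad q=\mu[\L].\]
\end{thm}

\begin{proof} Poincar\'e duality gives $h(X)^*\simeq h(X)\otimes\L^{-d}$. So a) and the equation in b) are cases of Theorem \ref{t1}. Substituting $[\L]^{-d}T^{-1}$ for $T$ in that equation, and using it once more, gives $Z=\delta^2[\L]^{-d\chi}Z$. Hence $\delta^2=[\L]^{d\chi}$. Part c) follows in the same way from Corollary \ref{c1}. Here $d\chi$ is even: if $d$ is odd, the cup product on $H^d(X)$ is alternating, so $\chi$ is even.
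\end{proof}

\begin{rks} a) If $K$ is the coefficient field of $H$, for instance for Betti cohomology with $K=\Q$, then $\sM_H(k)$ is Hom-finite. By Theorem \ref{t2}, every $\mu$ of characteristic $0$ on $K_0(\sM_H(k))$ then satisfies a Lefschetz trace formula in some $\Z/2$-graded cohomology theory, just as point counting does over a finite field.\\
b) We do not prove that $Z(h(X),T)$ is rational over $K_0(\sM_H(k))$ itself, nor that Chow motives are Schur-finite. Kahn's conjecture that determinants are Tate twists of Artin motives \cite[Conj.~2]{kahn} is also left open.
\end{rks}

\section{A counterexample}

Corollary \ref{c1} b) fails without the reducedness hypothesis, even when $\mu$ is the identity.

\begin{thm}\label{t4} For every $K$, there exist a rigid tensor category $\sM$ with $\End(\1)=K$ and an object $N$ of type $(2|2)$ with the following properties. The series $Z(N,T)$ and $Z(N^*,T)$ are rational over $K_0(\sM)$, but
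\[Z(N^*,T^{-1})\ne c\,T^aZ(N,T)\]
for every integer $a$ and every element $c$ of any commutative ring containing $K_0(\sM)$.
\end{thm}

We begin with a category in which $\End(\1)$ is larger than $K$. Let $G$ be the multiplicative group of positive rational numbers and $\sO=K[G]$ its group algebra. Let $p,q:\sO\to K$ be the $K$-algebra homomorphisms sending the basis element indexed by $g\in G$ to $g$ and to $1$ respectively. Since $G$ is free abelian, the units of $\sO$ are the nonzero scalar multiples of the basis elements. Thus
\begin{equation}\label{units}
\{p(c)/q(c):c\in\sO^\times\}=G.
\end{equation}

Let $\sC$ be the category of quadruples $(E,d_p,d_q,\theta)$, where
\begin{itemize}
\item $E$ is a finitely generated projective $\Z/2$-graded $\sO$-module;
\item $d_p$ and $d_q$ are odd endomorphisms of square $0$ of the fibres $E_p$ and $E_q$;
\item $\theta:H(E_p,d_p)\to H(E_q,d_q)$ is an even isomorphism in cohomology.
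\end{itemize}
Morphisms are the even $\sO$-linear maps compatible with these data. With the sign rule and the K\"unneth isomorphism, $\sC$ is a rigid tensor category.

For $t\in K^\times$, let $X_t\in\sC$ be free on an even vector $e_0$ and an odd vector $e_1$, with
\[d_pe_0=e_1,\quad d_pe_1=0,\qquad d_qe_0=0,\quad d_qe_1=te_0.\]
Both fibres are acyclic. Define $Y_t$ in the same way, with the parities exchanged. Rescaling $e_1$ by a unit and using \eqref{units}, we see that $X_t\simeq X_1$ and $Y_t\simeq Y_1$ for $t\in G$.

\begin{lemma}\label{l5} Let $M=X_1$ and $\ell=1-[M]\in K_0(\sC)$. Then
\[Z(M,T)=\frac{1-\ell T}{1-T},\qquad(\ell-1)^2(\ell+1)=0,\qquad\ell^*\ne\ell^{-1},\]
where $\ell^*=1-[M^*]$.
\end{lemma}

\begin{proof} Identify the two fibres of $X_t$ or $Y_t$ by means of the given basis. Then $t$ is the scalar $d_pd_q+d_qd_p$. This scalar is additive under tensor products and changes sign under duality. For $k\ge1$, the objects $S^kM$ and $\Lambda^kM$ have bases $(e_0^k,\,ke_0^{k-1}e_1)$ and $(e_0e_1^{k-1},\,e_1^k)$, and $d_p$ maps the first vector to the second. In $M^*$, $d_p$ maps the odd basis vector to $\pm$ the even one. Hence
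\[S^kM\simeq X_k\simeq M,\quad\Lambda^2M\simeq Y_2\simeq Y_1,\quad\Lambda^3M\simeq X_3\simeq M,\quad M^*\simeq Y_{-1}.\]
The first isomorphism gives the formula for $Z(M,T)$. Inverting it gives $[\Lambda^kM]=(1-\ell)(-\ell)^{k-1}$. The case $k=3$ yields $(\ell-1)^2(\ell+1)=0$. Therefore
\[\ell^{-1}=1+\ell-\ell^2=1-[Y_1],\qquad\ell^*=1-[Y_{-1}].\]

Suppose that $[Y_1]=[Y_{-1}]$. Then there is an isomorphism $g:Y_1\oplus W\to Y_{-1}\oplus W$ for some $W\in\sC$. It is an even automorphism of the common underlying module $E$, so
\[\Ber(g)=\det(g\mid E^+)/\det(g\mid E^-)\]
is a unit of $\sO$. Let $\varepsilon$ be the automorphism of $E_q$ which changes the sign of $e_1$ and fixes $e_0$ and $W_q$. Then $g_p$ and $\varepsilon g_q$ are automorphisms of the complexes $(Y_1\oplus W)_p$ and $(Y_1\oplus W)_q$. Their actions on cohomology are conjugate under $\theta$.

An automorphism of a $\Z/2$-graded complex has the same Berezinian as its action on cohomology, because the image of the differential contributes twice, with opposite parities. So
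\[p(\Ber g)=\Ber(g_p)=\Ber(\varepsilon g_q)=-q(\Ber g).\]
This contradicts \eqref{units}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}] Let $\sM$ be the category of triples $(X,W,\eta)$, where $X$ is a bounded complex in $\sC$, $W$ is a finite-dimensional $\Z$-graded $K$-vector space, and $\eta:X\to W\otimes\1$ is an isomorphism in the homotopy category of $\sC$. A morphism consists of a chain map $X\to X'$ and a graded linear map $W\to W'$ which are compatible with $\eta$ and $\eta'$ in the homotopy category. Tensor products, duals and images of idempotents are formed componentwise. So $\sM$ is a rigid tensor category, and $\End(\1)=K$.

The space $W$ and the graded object underlying $X$ define a ring homomorphism
\[\kappa:K_0(\sM)\to\Z[s^{\pm1}]\times K_0(\sC)[s^{\pm1}],\]
where $s$ stands for the class of $\1[1]$. We claim that $\kappa$ is injective. As $W\otimes\1$ has zero differential, $X$ is the direct sum of $W\otimes\1$ and a contractible complex. As $\sC$ is pseudo-abelian, the latter is a sum of shifted cones of identity morphisms. This gives an additive surjection $\Z[s^{\pm1}]\oplus K_0(\sC)[s^{\pm1}]\to K_0(\sM)$. Its composite with $\kappa$ is $(a,b)\mapsto(a,a+(1+s)b)$, which is injective. The claim follows.

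Let $N$ be the cone of the identity of the object $M$ of Lemma \ref{l5}, with $W=0$. For the total parity, its underlying $\sO$-module is free of rank $(2|2)$, so $N$ is of type $(2|2)$. Put $y=-s$; it comes from a unit of $K_0(\sM)$. Since $S^k(M[1])=(\Lambda^kM)[k]$, we have $Z(M[1],T)=Z(M,yT)^{-1}$. Thus $\kappa Z(N,T)=(1,f_\ell(T))$, where
\[f_\ell(T)=\frac{(1-\ell T)(1-yT)}{(1-T)(1-\ell yT)}=1+(1-y)(1-\ell)T+\cdots.\]
By Lemma \ref{l5}, $1-\ell yT$ divides $(1-yT)^2(1+yT)$. As $\kappa$ is injective, the series
\[(1-T)(1-yT)^2(1+yT)\,Z(N,T)\]
is a polynomial. So $Z(N,T)$ is rational over $K_0(\sM)$, and by duality so is $Z(N^*,T)$.

Passing to $N^*$ replaces $\ell$ by $\ell^*$ and $y$ by $y^{-1}$. Substituting $T^{-1}$ for $T$, we find $\kappa Z(N^*,T^{-1})=(1,f_{\ell'}(T))$, with $\ell'=(\ell^*)^{-1}$. The expansions of $Z(N,T)$ and $Z(N^*,T^{-1})$ in $K_0(\sM)((T))$ therefore both have the form $1+O(T)$, which forces $a=0$ and $c=1$. But their coefficients of $T$ differ, because $\ell'\ne\ell$ and $1-y$ is not a zero divisor in $K_0(\sC)[s^{\pm1}]$.
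\end{proof}

\begin{rks} a) In Lemma \ref{l5}, $[M]$ is the difference of two invertible line elements of the $\lambda$-ring $K_0(\sC)$. So a splitting of $[M]$ in the sense of \cite{mw} does not by itself imply the functional equation.\\
b) The category of Theorem \ref{t4} is not Hom-finite. We do not know whether a Hom-finite example exists.
\end{rks}

\end{document}
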